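\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title[Kähler forms of finite volume]{Kähler forms of finite volume for degenerating families of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

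\begin{document}

\begin{abstract}
For every algebraic family of polarized Calabi-Yau manifolds over a curve we construct a Kähler form of finite volume on the total space that is Ricci flat on the fibers. It extends across the degenerate fibers as a closed positive current. No bound for the Green's functions of the fibers is assumed, so large complex structure limits are included.
\end{abstract}

\maketitle

\section{Introduction}
By Yau's theorem \cite{yau}, each fiber of a polarized family $f:\cX\to S$ of $n$-dimensional Calabi-Yau manifolds carries a distinguished Ricci flat Kähler form. If the polarization comes from the total space, these forms are the restrictions of a closed $(1,1)$-form $\omega_\cX$, which is normalized by $f_*\omega_\cX^{n+1}=0$. One would like to make it positive by adding a form from the base.

Braun, Choi and Schumacher \cite[Theorem 1]{bcs} achieved this for effective families whose fibers have Green's functions with a common lower bound. Then $\omega_\cX+cf^*\omega^{WP}$ is Kähler for some constant $c$, where $\omega^{WP}$ is the Weil-Petersson form. For an algebraic family over a curve this Kähler form has finite volume. However, the hypothesis fails at every degeneration of infinite Weil-Petersson distance (Remark~\ref{re:green}). Near such a fiber $t=0$, their argument and the sharp diameter estimate of Li and Tosatti \cite{lt} bound the negative part of $\omega_\cX$ by a multiple of
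$$
\frac{\ii\, dt\wedge d\ol t}{|t|^2\,\big|\log|t|\big|},
$$
which just fails to be integrable.

Let $Q\geq 0$ be the least function such that $\omega_\cX+Q\,\ii\, dT\wedge d\ol T\geq0$, where $T=-\log t$. The main estimate of this note is the following.

\medskip
\noindent\textit{Near any degenerate fiber of an algebraic one-parameter family,
\begin{equation}\label{eq:main}
\int Q\;\ii\, dT\wedge d\ol T<\infty .
\end{equation}}

\begin{theorem}\label{th}
Let $\ol f:\ol\cX\to\ol S$ be a surjective holomorphic map with connected fibers from a projective manifold onto a compact Riemann surface. Let $S\subset \ol S$ be the complement of a finite set containing the critical values, and let $f:\cX\to S$ be the restricted family. Suppose that its fibers $\cX_s$ satisfy $c_{1,\mathbb R}(\cX_s)=0$, and that they are polarized by a line bundle $L$ on $\ol\cX$ which is ample on each of them. Then there is a Kähler form $\eta$ of finite area on $S$ such that $\wt\omega_\cX=\omega_\cX+f^*\eta$ has the following properties.
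\begin{itemize}
\item[(a)] It is a Kähler form of finite volume on $\cX$, and it restricts to the Ricci flat form on every polarized fiber.
\item[(b)] It extends to $\ol\cX$ as a closed positive current.
\end{itemize}
\end{theorem}

Nothing is assumed about Green's functions, effectiveness, or the singular fibers. The finiteness statements are the substance of the theorem, because over an open curve a Kähler form without control at infinity is easy to find. For bases of any dimension we only give an elementary weakening of the hypothesis of \cite{bcs} (Proposition~\ref{pr:general}). Whether the hypothesis can be dropped altogether in higher dimension is not decided here.

The following was known about positivity across singular fibers. Cao, Guenancia and P\u aun \cite{cgp} disproved the conjecture that the fiberwise Ricci flat form attached to a Kähler form on the total space is semipositive. They proved positivity and extension when a direct image of a relative pluricanonical bundle is flat, and Tosatti's appendix to their paper extends semi-flat forms on certain elliptic K3 surfaces. Choi and Schumacher \cite{cs} extended the curvature of $K_{\cX/S}$ and the Weil-Petersson form. For arbitrary polarized degenerations, Y.~Li bounded the Ricci flat potentials \cite{li24} and proved their convergence, after rescaling, to the non-archimedean solution \cite{li25}. These estimates do not control second derivatives in the direction of the base, which is what \eqref{eq:main} requires.

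Our proof tests $\omega_\cX$ against plurisubharmonic families of potentials (Lemma~\ref{le:test}). The test is efficient when the minimum of the variational functional of \cite{bbgz} is almost linear in $\log|t|$. We prove this linearity, with a polynomial error, by Fubini-Study approximation, a technique used for degenerations in \cite{li25}. The approximation works at all but logarithmically many dyadic scales, for a Diophantine reason, and this is where algebraicity enters. The valuatively independent bases of \cite{bl,li26} are not needed.

\section{Polarized families of Calabi-Yau manifolds}
Let $\omega_s$ be the Ricci flat form on $\cX_s$, and put $V=\int\omega_s^n$ and $\mu_s=\omega_s^n/V$. Traces, gradients and the Laplacian $\Delta=\tr\ddb$ refer to $\omega_s$, and $L^p$-norms refer to $\mu_s$.

Let $T$ be a coordinate on a one-dimensional base. Let $v$ be the lift of $\pt_T$ that is orthogonal to the fibers, $A=\ol\pt v|\cX_s$ the Kodaira-Spencer form, and $U=\omega_\cX(v,\ol v)$. By \cite[Section 4]{bcs},
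\begin{equation}\label{eq:bcs}
\Delta U=\Theta-|A|^2,\qquad \Theta=\int|A|^2d\mu,\qquad \int U\,d\mu=0 .
\end{equation}
Moreover $\Theta=-\pt_T\pt_{\ol T}\log\int|\Omega|^2$ for any holomorphic family $\Omega$ of holomorphic volume forms. Every lift $w$ of $\pt_T$ satisfies
\begin{equation}\label{eq:lift}
\omega_\cX(w,\ol w)=U+|w-v|^2\geq U .
\end{equation}
Hence $Q=-\min_{\cX_s}U$, and $\omega_\cX+q\,\ii\,dT\wedge d\ol T$ is positive exactly when $q>Q$. The continuous form $Q\,\ii\,dT\wedge d\ol T$ is compatible with base change and with finite étale covers of the family.

Let $-c(s)$ be the infimum of the Green's function of $\cX_s$. Over any base, \eqref{eq:bcs} gives $\omega_\cX+c(s)f^*\omega^{WP}\geq0$ along $\cX_s$, as shown in \cite{bcs}.

\begin{proposition}\label{pr:general}
Consider an effective family as in \cite[Theorem 1]{bcs}, without the bound for the Green's functions. Suppose that there are a constant $c_0$ and a smooth plurisubharmonic function $\varrho\geq0$ on $S$ such that, for each $b$,
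$$
(c(s)-c_0)\,\omega^{WP}\leq C_b\,\ddb\varrho\quad\text{on }\{\varrho\leq b\}
$$
with some constant $C_b$. Then $\cX$ has a Kähler form that restricts to the forms $\omega_s$.
\end{proposition}
\begin{proof}
Choose $\chi$ convex and increasing with $\chi'(b)\geq C_{\lceil b\rceil}$. Along $\cX_s$, the form $\omega_\cX+f^*((c_0+1)\omega^{WP}+\ddb\chi(\varrho))$ dominates $\omega_\cX+(c(s)+1)f^*\omega^{WP}>0$.
\end{proof}

The case $\varrho=0$ is the theorem of \cite{bcs}. If $S$ is a Stein or $1$-convex manifold, an exhaustion function always satisfies the condition.

From now on the base is a curve.

\begin{lemma}\label{le:test}
If $h$ is smooth and $\beta=\omega_\cX+\ddb h\geq0$, then
$$
\int U\tr\beta\,d\mu\leq\pt_T\pt_{\ol T}\int h\,d\mu .
$$
\end{lemma}
\begin{proof}
Expand $f_*(\ddb h\wedge\omega_\cX^n)$ in a frame consisting of $v$ and vertical vectors. This shows that the right-hand side equals
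$$
\int\big((\ddb h)(v,\ol v)+U\Delta h\big)\,d\mu=\int\big(\beta(v,\ol v)-U+U(\tr\beta-n)\big)\,d\mu .
$$
Now use $\beta(v,\ol v)\geq0$ and $\int U\,d\mu=0$.
\end{proof}

\section{Degenerations of Calabi-Yau manifolds}
\subsection{Models and known estimates}\label{se:model}
Fix a point of $\ol S\setminus S$. The canonical bundles of the smooth fibers are torsion. We make a finite base change, pass to the canonical cover, replace $L$ by a multiple, and apply semistable reduction \cite{kkms}. None of this affects \eqref{eq:main}. We obtain a smooth variety $\fX$ with a morphism to $\ol\cX$ and a projective morphism $\pi$ to an affine curve, such that for an algebraic local coordinate $t$ on the curve:
\begin{itemize}
\item the fiber $X_0$ is reduced with simple normal crossings;
\item the fibers $X_t$, $t\neq0$, are smooth and connected, and carry a nowhere vanishing algebraic relative volume form $\Omega$;
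\item a morphism $Z:\fX\to\mathbb P^N$ embeds these fibers, with $L=\mathcal O(1)$.
\end{itemize}
We work over a small disc and put $T=-\log t$, $\tau=\re T$. Let $dA$ be the area element in $T$, and $\cA_R=\{R\leq\tau\leq2R\}$ the annulus in the $t$-disc. A bar over a function on the base denotes its mean over the circles $\tau=\mathrm{const}$. Constants $C$ depend only on the model and on fixed choices such as charts.

The form $\omega_0=\ddb(\log|Z|^2+|t|^2)$ is semipositive on $\fX$ and Kähler off $X_0$. We write $\omega_\psi=\omega_0+\ddb\psi$. Since $t$ is locally a product of coordinates, $\pi_*\omega_0^{n+1}$ has mass $O(r)$ on discs of radius $r$. So $\pi_*\omega_0^{n+1}/((n+1)V)$ has a bounded potential $e_0$. The Monge-Ampère energy
$$
E(\psi)=e_0(t)+\frac1{(n+1)V}\sum_{j=0}^n\int_{X_t}\psi\,\omega_\psi^j\wedge\omega_0^{n-j}
$$
is increasing on $\omega_0$-plurisubharmonic functions, and it satisfies
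\begin{equation}\label{eq:energy}
\ddb E(\psi)=\pi_*\omega_\psi^{n+1}/((n+1)V).
\end{equation}

We use three known estimates.
\begin{itemize}
\item[(E1)] One has $\operatorname{diam}(X_t,\omega_t)^2\leq C\tau$ by \cite[Theorem 1.1]{lt} and \cite{rz}.
\item[(E2)] Let $0<F\leq2$ be smooth with $\int F\,d\mu_t=1$. The solution $\psi_F$ of $\omega_\psi^n=VF\mu_t$, $E(\psi)=0$, satisfies $|\psi_F|\leq C\tau$. This follows from the uniform Skoda inequality \cite[Theorem 1.3]{li24} and Ko\l odziej's estimate in the form recalled there.
\item[(E3)] For $0<\sigma\leq1$ the kernel of $e^{\sigma\tau\Delta}$ with respect to $\mu_t$ is at most $C\sigma^{-n}$, and for $\sigma=1$ it is at least $1/C$. This follows from (E1), volume comparison and \cite{ly}. Furthermore $|\nabla e^{\sigma\tau\Delta}g|\leq C(\sigma\tau)^{-1/2}\sup|g|$, see \cite[Section 4.7]{bgl}.
\end{itemize}
We write $\varphi=\psi_1$. By \eqref{eq:energy} we have $\omega_\varphi=\omega_\cX$.

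\subsection{Functions in logarithmic coordinates}
Choose finitely many charts $W=\{|z_i|<\rho,\ 0\leq i\leq n\}$ with $\rho<1$ and $t=z_0\cdots z_p$, such that the smaller polydiscs $W'=\{|z_i|<\rho^{100}\}$ cover $X_0$. We require that the $z_i$ are algebraic functions which are coordinates near $\ol W$, and that one homogeneous coordinate, called $Z_0$, has no zero on $\ol W$.

For $q\in W'\cap X_t$ and $u\in\mathbb C^n$ with $|u|\leq8$, let $\iota_q(u)$ be the point of $X_t$ with coordinates
$$
z_i(q)(1+\kappa u_i)\quad(1\leq i\leq p),\qquad z_i(q)+\kappa u_i\quad(i>p).
$$
Here $\kappa>0$ is small and fixed. Put
$$
B_q=\iota_q(\{|u|\leq1\}),\qquad\delta(q,q')=1+\sum_{i\leq p}\big|\log|z_i(q)/z_i(q')|\big| .
$$
On $\iota_q(\{|u|\le2\})$ the measure $\mu_t$ is uniformly comparable to a multiple of Lebesgue measure in $u$, and the multiple is at least $e^{-C\tau}$.

Related estimates appear in \cite{li24,lt}. The passage from a degree bound to a doubling inequality is classical, cf.\ \cite{ry}.

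\begin{lemma}\label{le:osc}
Let $q,q'\in W'\cap X_t$.
\begin{itemize}
\item[(a)] Let $\psi\not\equiv-\infty$ be $\omega_0$-plurisubharmonic on $X_t$ with $e^\psi$ continuous, and put $\hat\psi(q)=\sup_{B_q}\psi$. Then $\psi\circ\iota_q\leq\hat\psi(q)+C$ for $|u|\leq3$, and
$$
|\hat\psi(q)-\hat\psi(q')|\leq C\delta(q,q'),\qquad\int_{W'\cap X_t}(\hat\psi-\psi)\,d\mu\leq C .
$$
\item[(b)] Let $|\nabla g|\leq\ell$ on $X_t$, and let $\wt g(q)$ be the mean of $g\circ\iota_q$ over the unit ball. Then
$$
|\wt g(q)-\wt g(q')|\leq C\ell\sqrt{\delta(q,q')},\qquad\int_{W'\cap X_t}|g-\wt g|\,d\mu\leq C\ell .
$$
\end{itemize}
\end{lemma}
\begin{proof}
For $j\leq p$ the functions $(z_i)_{i\neq j}$ are coordinates on $W\cap X_t$. By Bézout's theorem, an affine line in these coordinates lies on an algebraic curve of bounded degree in $X_t$. So its area is at most $C$ for every positive current $\omega_\psi$ with bounded potential.

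The set $W'\cap X_t$ is logarithmically convex. Hence $q$ and $q'$ are joined by a chain of at most $C\delta(q,q')$ points in which the unit ball of each point lies in the ball of radius two of its neighbors. The set is also covered by balls $B_q$ with bounded overlap.

(a) Put $c=\hat\psi(q)$. Add a bounded local potential of $\omega_0$ to $\max(\psi,c)$, and restrict to a line through $u=0$. The result is subharmonic with Riesz mass at most $C$. It is at least $c-C$ everywhere, and at most $c+C$ for $|u|\leq1$. By Jensen's formula its mean over $|u|=4$ is at most $c+C$. By the Poisson formula it is then at most $c+C$ for $|u|\leq3$.

The second estimate follows along a chain. Next apply the mean value inequality on the ball of radius two about a point of $B_q$ where $\psi=c$. It shows that the mean of $c-\psi$ over $B_q$ is at most $C$. Summing over the covering gives the third estimate.

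(b) The Dirichlet integral of $g$ on each of the above lines is conformally invariant. Computing it with $\omega_t$ shows that it is at most $C\ell^2$. By Fubini's theorem, the Euclidean Dirichlet integral of $g\circ\iota_q$ over $|u|\leq2$ is at most $C\ell^2$. The Poincaré inequality gives the second estimate, and also the first one when $\delta(q,q')$ is bounded.

In general we pass from the moduli $|z_i(q)|$ to the moduli $|z_i(q')|$ inside $W'$ by at most $p$ moves $(z_i,z_j)\mapsto(e^{-y}z_i,e^yz_j)$, with $0\leq y\leq\delta(q,q')$. These moves carry balls $B_q$ to such balls, and their complexified orbits are lines as above. Thus $\int|d\wt g/dy|^2dy\leq C\ell^2$ by Fubini's theorem. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Second variation of fiber integrals}\label{se:var}
In a chart we have
$$
\Omega=h_W\prod_{i\leq p}z_i^{a_i}\;d\log z_1\wedge\dots\wedge d\log z_p\wedge dz_{p+1}\wedge\dots\wedge dz_n
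$$
with a holomorphic unit $h_W$. After multiplying $\Omega$ by a power of $t$, the least exponent $a_i$ in all charts is zero. Let $d+1$ be the largest number of vanishing exponents in one chart. Then $\cV=\int_{X_t}|\Omega|^2$ is comparable to $\tau^d$, see \cite{bj}.

Let $R$ be large, and consider the range $R^{3/4}\leq\tau\leq16R$. Take a partition of unity $\chi_W$ near $X_0$ with supports in the sets $W'$. Put $b=\prod_{a_i>0}z_i$. Let $\vartheta$ be a fixed cut-off function of $-\log|b|/\sqrt R$, equal to $1$ below $1$ and to $0$ above $2$. We call $\chi_W\vartheta$ a \emph{piece of the first kind} and $\chi_W(1-\vartheta)$ a \emph{piece of the second kind}.

For the first kind put $J=\{i\leq p:a_i=0\}$; the piece vanishes if $J$ is empty. For the second kind put $J=\{0,\dots,p\}$. Let $b_J=\prod_{i\leq p,\,i\notin J}z_i$. The support of a piece is swept out by the holomorphic curves
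$$
z_i=\exp\big(\ii\theta_i-x_i(T+\log|b_J|)\big)\quad(i\in J),\qquad z_i=\mathrm{const}\quad(i\notin J),
$$
where $x_i\geq0$, $\sum x_i=1$ and $\sum\theta_i=-\arg b_J$. We call these curves \emph{leaves}. With $x_i=0$ for $i\notin J$, they satisfy
\begin{equation}\label{eq:leaf}
\big|\log|z_i|+x_i\tau\big|\leq2\sqrt R\qquad(i\leq p).
\end{equation}
Let $\xi$ stand for the piece together with $x$, $\theta$ and the constant coordinates. Let $q_\xi(T)$ be the leaf, and $d\xi$ Lebesgue measure. Splitting $\mu_t$ by the pieces, we can write
$$
\int g\,d\mu_t=\int g(q_\xi(T))\,m(\xi,T)\,d\xi ,
$$
where $m\geq0$ is zero unless $q_\xi(T)\in W'$.

\begin{lemma}\label{le:dens}
For $j=1,2$ we have $|\nabla_T^j(\tau^{-d}\cV)|\leq C\sqrt R\,\tau^{-1-j}$ and
\begin{equation}\label{eq:dens}
\int\sup_{\tau\leq\re T\leq16R}|\nabla_T^jm|\,d\xi\leq C\sqrt R\,\tau^{-1-j}.
\end{equation}
\end{lemma}
\begin{proof}
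Put $\wt m=\tau^{-d}\cV m$. On pieces of the second kind $|b|\leq e^{-\sqrt R}$, so $\wt m$ and its first two derivatives are $O(R^Ce^{-\sqrt R})$. On pieces of the first kind,
$$
\wt m=c(\xi)\cdot\tau^{-d}(\tau+\log|b|)^{|J|-1}\cdot(\chi_W|h_W|^2)(q_\xi(T))
$$
with $c(\xi)$ bounded. Since $|J|-1\leq d$, the $j$-th derivative of the middle factor is $O(\sqrt R\,\tau^{-1-j})$. The $j$-th derivative of the last factor is $O(\sum_ix_i^je^{-x_i\tau/2})$, and the integral of this over the simplex is $O(\tau^{-1-j})$. So \eqref{eq:dens} holds for $\wt m$. The function $\tau^{-d}\cV=\int\wt m\,d\xi$ is bounded above and below, and both claims follow.
\end{proof}

Put $U_\sigma=e^{\sigma\tau\Delta}U$.

\begin{corollary}\label{co:heat}
We have $\Theta\leq C\tau^{-2}$ and $Q\leq C/\tau$. For $0<\sigma\leq1$,
\begin{gather*}
-Q\leq U_\sigma\leq U+C\sigma/\tau,\qquad\|U_\sigma-U\|_1\leq C\sigma/\tau,\\
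|U_\sigma|\leq C\sigma^{-n}\|U\|_1,\qquad|\nabla U_\sigma|\leq C\sigma^{-n-1}\tau^{-3/2}.
\end{gather*}
\end{corollary}
\begin{proof}
Lemma~\ref{le:dens} with $R=\tau$ gives $\Theta=d/(4\tau^2)+O(\tau^{-5/2})$. By \eqref{eq:bcs} we have $\Delta U\leq\Theta$ and $\|\Delta U\|_1\leq2\Theta$, which gives the first displayed line. As $U$ has mean zero, the lower bound in (E3) yields $U_1\geq-(1-1/C)Q$. Together with $U_1\leq U+\tau\Theta$ this gives $Q\leq C/\tau$. The remaining estimates follow from (E3) and $\|U\|_1\leq2Q$.
\end{proof}

A \emph{test function} $\zeta$ is the product of a piece with a smooth function of $x$ that has values in $[0,1]$. For $0\leq\eps\leq1/2$ put
\begin{equation}\label{eq:F}
F=1+\eps\Big(\zeta-\int\zeta\,d\mu_t\Big).
\end{equation}
Since $x$ is constant on leaves, $F\mu_t$ has a density $m_F\geq m/2$ that satisfies \eqref{eq:dens}. The constant is independent of $\zeta$ and $\eps$, as all constants below will be. With $w=\pt_Tq_\xi$ we define functions on the base by
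$$
M_F(g)=\int gF\,d\mu_t,\qquad\cP_F(g)=\int\omega_g(w,\ol w)\,m_F\,d\xi .
$$

\begin{lemma}\label{le:var}
Let $4\leq k\leq R^{1/4}$, and let $g$ be smooth over $R/k\leq\tau\leq16R$ with $|g|\leq CR$.
\begin{itemize}
\item[(a)] There is a function $\mathfrak c(\tau)$ with $\mathfrak c''=4\ol{\cP_F(g)}$ and $|\mathfrak c-\ol{M_F(g)}|\leq CR/k$.
\item[(b)] If $\omega_g\geq-CR^{-1}\ii\,dT\wedge d\ol T$ for $\tau\geq R/4$, then
$$
\int_{\cA_R}|\pt_T\pt_{\ol T}M_1(g)-\cP_1(g)|\,dA\leq CR^{-1/2}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
We have $\omega_0(w,\ol w)\leq C\sum x_i^2|z_i|^2\leq C\tau^{-2}$. Differentiating along the leaves gives
\begin{equation}\label{eq:var}
\pt_T\pt_{\ol T}M_F(g)-\cP_F(g)=\int\big(2\re(\pt_Tg\,\pt_{\ol T}m_F)+g\,\pt_T\pt_{\ol T}m_F\big)\,d\xi+O(\tau^{-2}).
\end{equation}

(a) The integral equals $2\re\pt_T\int g\,\pt_{\ol T}m_F\,d\xi-\int g\,\pt_T\pt_{\ol T}m_F\,d\xi$. By \eqref{eq:dens}, the circle mean of \eqref{eq:var} therefore has the form $\alpha_1'+\alpha_2$ with $\alpha_1=O(R^{3/2}\tau^{-2})$ and $\alpha_2=O(R^{3/2}\tau^{-3})$. Integrating twice from $\tau=16R$ gives a function of size $O(k\sqrt R)=O(R/k)$.

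(b) A leaf that meets $W'$ over $\cA_R$ stays in $W$ for $R/4\leq\tau\leq8R$. Take a square of side $R$ in the $T$-plane over $\cA_R$, with center $T_*$. On such a leaf, add to $g$ a local potential of $\omega_0$ and $C|T-T_*|^2/R$. The sum is subharmonic and $O(R)$ on the $R/2$-neighborhood of the square. By Caccioppoli's inequality, $\int|\pt_Tg|\,dA\leq CR^2$ on the square. So by \eqref{eq:dens} the modulus of \eqref{eq:var} has integral at most $C\sqrt R$ over the square. The square covers $\cA_R$ at least $\lfloor R/2\pi\rfloor$ times.
\end{proof}

\section{Approximation by polynomials}
\subsection{Regular scales}
Fix complex numbers $c_1,\dots,c_r$. A number has \emph{size at most $H$} if it is the value at $(c_1,\dots,c_r)$ of an integer polynomial of degree at most $H$ whose coefficients have $\ell^1$-norm at most $e^H$.

The next lemma is an effective form of the fact that the rank of a valuation is bounded in terms of the transcendence degree.

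\begin{lemma}\label{le:gap}
There is a constant $C$ with the following property. For $H\geq2$, consider the numbers $-\log|b|\geq H^C$, where $b\neq0$ has size at most $H$. They are covered by at most $r$ intervals of the form $[\lambda,H^C\lambda]$.
\end{lemma}
\begin{proof}
Otherwise there are integer polynomials $G_0,\dots,G_r$ as above whose values $b_i\neq0$ satisfy
$$
\lambda_0\geq H^C,\qquad\lambda_{i+1}\geq H^C\lambda_i,\qquad\text{where }\lambda_i=-\log|b_i|.
$$
We look for an integer polynomial $\Pi\ne0$, of degree less than $D$ in each variable, with $\Pi(G_0,\dots,G_r)=0$. This is a linear system with $D^{r+1}$ unknowns and at most $(2(r+1)DH)^r$ equations. Its coefficients are bounded by $e^{(r+1)DH}$. For $D=2\lceil2(r+1)H\rceil^r$, Siegel's lemma gives a solution with coefficients at most $D^{r+1}e^{(r+1)DH}$.

Order the monomials of $\Pi$ lexicographically, starting with the last variable. At $(b_0,\dots,b_r)$, the ratio of any other monomial to the least one has modulus at most $\exp(-\lambda_i+D\sum_{j<i}\lambda_j)$ for some $i$. If $C$ is large in terms of $r$, this is at most $e^{-\lambda_0/2}$, and the least term exceeds the sum of all the others. This contradicts $\Pi(b_0,\dots,b_r)=0$.
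\end{proof}

We choose the $c_i$ as in the proof of Eisenstein's theorem on algebraic power series. In each chart, the functions $Z_i/Z_0$ minus their values at the origin are components of the solution $y(z)$ of a polynomial system
$$
y=G(z,y),\qquad G(0,0)=0,\quad\pt_yG(0,0)=0 .
$$
This is the Jacobian criterion for the étale map $z$. Let $c_1,\dots,c_r$ list these values and the nonzero coefficients of $G$, for all charts.

Solving recursively, we see that the coefficient of $z^\alpha$ in $y$ is a polynomial in the $c_i$ of degree at most $2|\alpha|$, with nonnegative integer coefficients. Their sum is obtained by replacing each $c_i$ by $1$, so it is at most $C^{|\alpha|}$ by the implicit function theorem. Hence
\begin{equation}\label{eq:size}
\text{the coefficient of $z^\alpha$ in $Z_i/Z_0$ has size at most $C(1+|\alpha|)$.}
\end{equation}

A constant $C_0$ will be fixed in the proof of Proposition~\ref{pr:poly}. Put $C_1=C_0+4$.

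\begin{definition}
A number $R\geq k^{C_1}$ is \emph{$k$-regular} if no $b\neq0$ of size at most $k^{C_0}$ satisfies $Rk^{-C_1}\leq-\log|b|\leq Rk^{C_1}$.
\end{definition}

By Lemma~\ref{le:gap},
\begin{equation}\label{eq:count}
\text{all but $C\log k$ of the numbers $R=2^j$, $j\geq 0$, are $k$-regular.}
\end{equation}
From now on $k$ is a large integer.

\subsection{Transport of a potential to nearby scales}
\begin{proposition}\label{pr:poly}
Let $R$ be $k$-regular and $F$ as in \eqref{eq:F}. Let $t_0=e^{-T_0}$ satisfy $R/4\leq\tau_0\leq8R$, and put $\psi=\psi_F|X_{t_0}$. Then there is a smooth function $\Psi$ over $R/k\leq\tau\leq16R$ with $\omega_\Psi\geq0$ and $|\Psi|\leq C\tau$, such that
\begin{align}
\Psi&\geq\psi-CR/k&&\text{on }X_{t_0},\label{eq:low}\\
M_F(\Psi)&\leq\frac{16R}{\tau_0}M_F(\psi)+CR/k&&\text{for }\tau=16R.\label{eq:up}
\end{align}
\end{proposition}
\begin{proof}
For a homogeneous polynomial $P$ of degree $k$, let $|P|=|P(Z)|/|Z|^k$, and let $\|P\|$ be the largest modulus of a coefficient. Let $N_k$ be the dimension of the space of these polynomials.

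\emph{Step 1.} For each $y\in X_{t_0}$ there is a polynomial $P$ with
\begin{equation}\label{eq:peak}
\int|P|^2e^{-k\psi}d\mu\leq1,\qquad|P(y)|^2\geq e^{k\psi(y)-C\tau_0},\qquad\|P\|\leq e^{Ck\tau_0}.
\end{equation}
We use the Ohsawa-Takegoshi theorem in the form \cite[Theorem 2.8]{dem}. Let $X$ be compact Kähler. Let $g\leq0$ be quasi-plurisubharmonic with neat analytic singularities, log canonical along a submanifold $Y$. Let $L'$ be a hermitian line bundle whose curvature dominates $-\alpha\ddb g$ for $1\leq\alpha\leq2$. Then every section of $K_X\otimes L'$ on $Y$ has an extension whose $L^2$-norm is bounded by an absolute constant times the $L^2$-norm on $Y$ for the residual measure of $g$.

First take $X=X_{t_0}$, $Y=\{y\}$ and $g=n\log(1-|\langle Z,y\rangle|^2/(|Z|^2|y|^2))$. Take $L'=L^k$ with the additional weight $(k-2n)\psi$. The residual measure is a dimensional constant.

Then extend the resulting section from $Y=X_{t_0}$ to $X=\mathbb P^N$. Here $g=(N-n)\log\sum|G_j|^2-C$, where the $G_j$ are fixed forms of equal degree, depending algebraically on $t$, that define the smooth fibers.

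By \L ojasiewicz's inequality, the densities of $\mu_t$ and of the second residual measure with respect to $\omega_0^n$ lie between $|t|^C$ and $|t|^{-C}$. Together with (E2) this gives \eqref{eq:peak}.

\emph{Step 2.} Consider all charts and all $x=(x_0,\dots,x_p)$ such that the $kx_i$ are positive integers with sum $k$. Put
$$
q_x(T)=(e^{-x_0T},\dots,e^{-x_pT},0,\dots,0)\in W',\qquad\lambda_x=\hat\psi(q_x(T_0))/\tau_0 .
$$
The numbers $\lambda_x$ are bounded. Let $\Lambda_{x,\nu}(P)$ be the coefficient of $(\kappa u)^\nu$ in the Taylor series of $(P/Z_0^k)\circ\iota_{q_x(T)}$.

Apply Lemma~\ref{le:osc}(a) to $k^{-1}\log|P|^2$. It shows that doubling the ball increases the supremum of $P/Z_0^k$ by a factor of at most $C^k$. So, for a large fixed integer $K$, the Taylor terms of degree greater than $Kk$ contribute at most half of the supremum over the unit ball. With Cauchy's estimates it follows that $\sup_{B_{q_x}}|P|$ and $\max_{|\nu|\leq Kk}|\Lambda_{x,\nu}(P)|$ agree up to a factor $C^k$. We also take $K$ larger than all $|\lambda_x|$ and than the constant in \eqref{eq:peak}.

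Each $\Lambda_{x,\nu}(P)$ is a power series in $t^{1/k}=e^{-T/k}$, bounded by $C^k\|P\|$ on a fixed disc. Let $\Lambda'_{x,\nu}$ be its truncation at order $3Kk^2$. The error is at most $e^{-2Kk\tau}\|P\|$.

Form the matrix whose rows are the linear forms
$$
e^{-k\lambda_xT/2}\Lambda'_{x,\nu}(P)\quad(|\nu|\leq Kk),\qquad e^{-KkT}\cdot(\text{a coefficient of }P).
$$
Let $\|P\|_T$ be the largest modulus of these forms. Up to a factor $C^k$,
\begin{equation}\label{eq:norm}
\|P\|_T\quad\text{equals}\quad\max\Big(e^{-Kk\tau}\|P\|,\ \max_{W,x}e^{-k\lambda_x\tau/2}\sup_{B_{q_x(T)}}|P|\Big).
\end{equation}

\emph{Step 3.} Let $P$ be a monomial. The coefficients of $\Lambda'_{x,\nu}(P)$ are combinations of Taylor coefficients of $P/Z_0^k$ of order $O(k^2)$, with products of binomial coefficients as multipliers. By \eqref{eq:size} they have size at most $k^C$. Also $N_k\leq k^C$.

Hence there is a constant $C_0$ with the following property. Every $N_k\times N_k$ minor has the form $e^{\beta T}\Pi(t^{1/k})$, where $\beta$ is real with $|\beta|\leq k^{C_0}$, and $\Pi$ is a polynomial of degree at most $k^{C_0}$ with coefficients of size at most $k^{C_0}$. This fixes $C_0$, independently of $F$ and $t_0$.

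The coefficients of $\Pi$ have modulus at most $\exp(Ck^{C_0})$. As $R$ is $k$-regular, each is either \emph{large}, of modulus at least $\exp(-Rk^{-C_1})$, or has modulus at most $\exp(-Rk^{C_1})$. In our range we have $e^{-16R/k}\leq|t^{1/k}|\leq e^{-R/k^2}$.

If $\Pi$ has a large coefficient, the lowest term with a large coefficient is therefore more than twice the sum of the moduli of all other terms. The minor then has modulus $\exp(\beta'\tau+O(\tau))$, where $\beta'$ is independent of $T$ and the error constant is absolute. If $\Pi$ has no large coefficient, the minor is smaller than the minor $e^{-KkN_kT}$ formed by the last rows.

Choose a minor with the largest $\beta'$. Throughout the range it is nonzero, and every other minor is at most $e^{C\tau}$ times as large. Let $P_1(T),\dots,P_{N_k}(T)$ be the basis dual to its rows. This basis depends holomorphically on $T$, and by Cramer's rule
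\begin{equation}\label{eq:cramer}
\|P_j(T)\|_T\leq e^{C\tau}.
\end{equation}
Every $P$ is a combination of the $P_j(T)$ with coefficients of modulus at most $\|P\|_T$.

\emph{Step 4.} Replacing $T$ by $T+2\pi\ii k$ multiplies each $P_j$ by a constant of modulus one. So
$$
\Psi=\frac1k\log\Big(|t|^{2Kk}+\sum_{l=1}^k\sum_j|P_j(T+2\pi\ii l)|^2\Big)
$$
is single-valued and smooth, and $\omega_\Psi\geq0$. By \eqref{eq:norm}, \eqref{eq:cramer} and Lemma~\ref{le:osc}(a), we have $|\Psi|\leq C\tau$ and
\begin{equation}\label{eq:hat}
\hat\Psi(q_x(T))\leq\lambda_x\tau+C\tau/k .
\end{equation}

Let $P$ be as in \eqref{eq:peak}. The mean value inequality and Lemma~\ref{le:osc}(a) give $|P|^2\leq e^{k\lambda_x\tau_0+C\tau_0}$ on $B_{q_x(T_0)}$. Thus $\|P\|_{T_0}\leq e^{C\tau_0}$. Expanding $P$ in the basis $P_j(T_0)$ and evaluating at $y$ yields \eqref{eq:low}.

Finally, for each leaf $\xi$ choose a grid point $x(\xi)$ from Step 2 within distance $C/k$ of its parameter $x$. By \eqref{eq:leaf} we have $\delta(q_\xi(T),q_{x(\xi)}(T))\leq CR/k$. Now Lemma~\ref{le:osc}(a) and \eqref{eq:hat} give
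\begin{align*}
M_F(\Psi)&\leq\tau\int\lambda_{x(\xi)}\,m_F(\xi,T)\,d\xi+CR/k,\\
M_F(\psi)&\geq\tau_0\int\lambda_{x(\xi)}\,m_F(\xi,T_0)\,d\xi-CR/k .
\end{align*}
For $\tau=16R$ choose the logarithm $T$ with $|T-T_0|\leq CR$. By \eqref{eq:dens} the two integrals differ by at most $CR^{-1/2}$. This proves \eqref{eq:up}.
\end{proof}

\section{Construction of the Kähler form of finite volume}
\subsection{Almost minimizing families of potentials}
As in \cite{bbgz}, put $\cD(\psi)=M_F(\psi)-E(\psi)$. Let $D=\cD(\psi_F)=M_F(\psi_F)$, which is a function of $t$. If $\omega_\psi\geq0$ on $X_t$ and $g=\psi-\psi_F$, integration by parts gives
$$
\cD(\psi)-D=\frac1V\sum_{j=0}^{n-1}\frac{n-j}{n+1}\int\ii\,\pt g\wedge\ol\pt g\wedge\omega_\psi^j\wedge\omega_{\psi_F}^{n-1-j}\geq0 .
$$
We have $|\pt g|^2\leq|\pt g|^2_{\omega_{\psi_F}}\tr\omega_{\psi_F}$ and $F\geq1/2$, and $\tr\omega_{\psi_F}$ has mean $n$. So the term $j=0$ and the Cauchy-Schwarz inequality yield
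\begin{equation}\label{eq:coer}
\|\nabla(\psi-\psi_F)\|_1^2\leq C\,(\cD(\psi)-D).
\end{equation}

\begin{proposition}\label{pr:geod}
Let $R$ be $k$-regular and $F$ as in \eqref{eq:F}. There is a smooth function $\Phi$ over $\cA_R$ with $\omega_\Phi>0$ such that
$$
\int_{\cA_R}\Big(\int U\tr\omega_\Phi\,d\mu\Big)^+dA\leq\frac Ck,\qquad
\int_{\cA_R}\|\nabla(\Phi-\psi_F)\|_1\,dA\leq\frac{CR^{3/2}}{\sqrt k}.
$$
\end{proposition}
\begin{proof}
Put $D_*=\ol D(16R)/(16R)$, which is bounded by (E2). We claim that
\begin{equation}\label{eq:rate}
D(t_0)\geq D_*\tau_0-CR/k\qquad\text{for }R/4\leq\tau_0\leq8R .
\end{equation}
Take $\Psi$ from Proposition~\ref{pr:poly}. The function $E(\Psi)$ is subharmonic by \eqref{eq:energy}. It is $O(R/k)$ on the circle $\tau=R/k$, and it is at least $-CR/k$ at $t_0$ by \eqref{eq:low}. Consider the harmonic function with the same boundary values. By Fourier expansion, its value at $t_0$ differs from its circle mean by $O(Re^{-R/8})$. That mean is affine in $\tau$, so $\ol{E(\Psi)}(16R)\geq-CR/k$. With \eqref{eq:up} we obtain
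$$
\ol D(16R)\leq\ol{\cD(\Psi)}(16R)\leq\frac{16R}{\tau_0}D(t_0)+CR/k ,
$$
which is \eqref{eq:rate}.

Next we solve the Dirichlet problem
$$
\omega_\Phi^{n+1}=\omega_0^{n+1},\quad\omega_\Phi>0\quad\text{over }R/k\leq\tau\leq16R,\qquad\Phi=\psi_F\text{ on the boundary}.
$$
On a compact manifold with boundary such a problem has a smooth solution as soon as it has a smooth subsolution with the same boundary values \cite[Theorem 1.1]{gl}. Here $\psi_F+\Lambda(\tau-R/k)(\tau-16R)$ is a subsolution for large $\Lambda$.

Constants solve the same equation, so $|\Phi|\leq CR$ by the maximum principle. By \eqref{eq:energy}, the function $E(\Phi)-e_0$ is harmonic with boundary values $-e_0$. Hence $|E(\Phi)|\leq C$.

Apply Lemma~\ref{le:var}(a) to $\Phi$. The function $\mathfrak c$ is convex and differs from $\ol{\cD(\Phi)}$ by $O(R/k)$. At both ends of the interval it equals $D_*\tau+O(R/k)$, so $\mathfrak c\leq D_*\tau+CR/k$ everywhere. On $[R/4,8R]$, the inequalities $\cD(\Phi)\geq D$ and \eqref{eq:rate} now give
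$$
\ol{\cD(\Phi)-D}\leq CR/k,\qquad|\mathfrak c-D_*\tau|\leq CR/k .
$$
The first of these and \eqref{eq:coer} prove the second assertion of the proposition. The second implies $\mathfrak c'(2R)-\mathfrak c'(R)\leq C/k$ by convexity. Since $m\leq2m_F$, it follows that
$$
\int_{\cA_R}\cP_1(\Phi)\,dA\leq C/k .
$$

By \eqref{eq:lift} we have $\cP_1(\varphi)\geq\int U\,d\mu=0$. Lemma~\ref{le:var}(b) applies to $\Phi$, and also to $\varphi$ because $Q\leq C/\tau$. So Lemma~\ref{le:test} with $h=\Phi-\varphi$ gives
$$
\int U\tr\omega_\Phi\,d\mu\leq\pt_T\pt_{\ol T}\big(M_1(\Phi)-M_1(\varphi)\big)\leq\cP_1(\Phi)+\mathcal R,
$$
where $\int_{\cA_R}|\mathcal R|\,dA\leq CR^{-1/2}\leq C/k$. As $\cP_1(\Phi)\geq0$, the first assertion follows.
\end{proof}

\subsection{Estimate of the negative part}
\begin{proposition}\label{pr:Q}
There is $\gamma=\gamma(n)>0$ such that $\int_{\cA_R}Q\,dA\leq Ck^{-\gamma}$ whenever $R$ is $k$-regular.
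\end{proposition}
\begin{proof}
We use Corollary~\ref{co:heat} throughout, and put $\ell=C\sigma^{-n-1}R^{-3/2}$, so that $|\nabla U_\sigma|\leq\ell$ over $\cA_R$. Note that $\cA_R$ has area $2\pi R$.

\emph{Step 1.} Let $\zeta$ be a test function, and let $F$ and $\Phi$ be as above. The arithmetic-geometric mean inequality gives
$$
\tr\omega_{\psi_F}\geq nF^{1/n}\geq n+(F-1)-C\eps^2 .
$$
Multiply by $U_\sigma+Q\geq0$ and integrate. The functions $U_\sigma$, $F-1$ and $\tr\omega_{\psi_F}-n$ have mean zero, so
$$
\int U_\sigma\tr\omega_{\psi_F}\,d\mu\geq\eps\int U_\sigma\zeta\,d\mu-C\eps^2/R .
$$
On the other hand, $U\geq U_\sigma-C\sigma/R$ and $\tr\omega_\Phi=\tr\omega_{\psi_F}+\Delta(\Phi-\psi_F)>0$. Integrating by parts, we find
$$
\int U\tr\omega_\Phi\,d\mu\geq\int U_\sigma\tr\omega_{\psi_F}\,d\mu-C\ell\,\|\nabla(\Phi-\psi_F)\|_1-C\sigma/R .
$$
We combine these inequalities with $\|U_\sigma-U\|_1\leq C\sigma/R$ and Proposition~\ref{pr:geod}. The result is
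$$
\int_{\cA_R}\Big(\int U\zeta\,d\mu\Big)^+dA\leq\frac C\eps\big(k^{-1}+\sigma+\sigma^{-n-1}k^{-1/2}+\eps^2\big).
$$
Take $\eps=k^{-1/(4n+8)}$ and $\sigma=\eps^2$. Then the right-hand side is at most $C\eps$.

\emph{Step 2.} Now let $\sigma$ be arbitrary again, and let $1/k\leq r\leq1$. Partitions of unity of mesh $r$ on the simplices give at most $Cr^{-n}$ test functions $\zeta$ with sum $1$. Since $U$ has mean zero, Step 1 implies
$$
\int_{\cA_R}\sum_\zeta\Big|\int U\zeta\,d\mu\Big|\,dA\leq Cr^{-n}\eps .
$$
By \eqref{eq:leaf}, any two points of $X_t$ in the support of one $\zeta$ satisfy $\delta(q,q')\leq CrR$. Lemma~\ref{le:osc}(b) therefore provides numbers $c_\zeta(t)$ with
$$
\sum_\zeta\int|U_\sigma-c_\zeta|\,\zeta\,d\mu\leq C\ell\sqrt{rR}.
$$
Moreover $\int|U_\sigma|\zeta\,d\mu\leq|\int U_\sigma\zeta\,d\mu|+2\int|U_\sigma-c_\zeta|\zeta\,d\mu$. Summing over $\zeta$ and comparing $U_\sigma$ with $U$, we get
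$$
\int_{\cA_R}\|U\|_1\,dA\leq C\big(r^{-n}\eps+\sigma+\sigma^{-n-1}\sqrt r\big).
$$
Choose $\sigma=\eps^{1/(2n^2+4n+1)}$ and $r=\sigma^{2n+4}$. The right-hand side becomes $Ck^{-\gamma'}$ with $\gamma'=\gamma'(n)>0$.

\emph{Step 3.} For every $0<\sigma\leq1$, Corollary~\ref{co:heat} gives $Q\leq C\sigma/R+C\sigma^{-n}\|U\|_1$. Hence $\int_{\cA_R}Q\,dA\leq C(\sigma+\sigma^{-n}k^{-\gamma'})$. We take $\sigma=k^{-\gamma}$ with $\gamma=\gamma'/(n+1)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
For large $j$ put $Q_j=\int_{\cA_{2^j}}Q\,dA$. These numbers are bounded, because $Q\leq C/\tau$. By Proposition~\ref{pr:Q} and \eqref{eq:count}, at most $C\log k$ of them exceed $Ck^{-\gamma}$, for every large $k$. Thus
$$
\#\{j:Q_j>\lambda\}\leq C\log(2+1/\lambda)\qquad(\lambda>0).
$$
Integrating over $0<\lambda\leq\sup_jQ_j$ shows that $\sum_jQ_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
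By \eqref{eq:main}, the continuous form $Q\,\ii\,dT\wedge d\ol T$ has finite integral over $S$. Choose a smooth form $\eta$ of finite area that is strictly larger at every point. By \eqref{eq:lift}, $\wt\omega_\cX=\omega_\cX+f^*\eta$ is Kähler, and it has the same restrictions to the fibers as $\omega_\cX$. The normalization of $\omega_\cX$ gives
$$
\int_\cX\wt\omega_\cX^{n+1}=(n+1)V\int_S\eta<\infty .
$$
This proves (a).

For (b), pull back to a model $\fX$ as in Section~\ref{se:model}. Up to a constant factor, $\wt\omega_\cX$ becomes $\omega_0+\ddb(\varphi+u)$, where $u$ is the logarithmic potential of a finite positive measure on the disc. In particular $u$ is bounded above. By (E2), the function $\varphi+u+C\log|t|$ is bounded above as well. It is $\omega_0$-plurisubharmonic off $X_0$, so it extends across $X_0$.

Hence the pull-back of $\wt\omega_\cX$ has finite mass near $X_0$. The map to $\ol\cX$ is proper over the disc and generically finite, so $\wt\omega_\cX$ has finite mass near the degenerate fiber. By the Skoda-El Mir theorem its extension by zero is closed and positive.
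\end{proof}

\begin{remark}\label{re:green}
The case $d>0$ is that of infinite Weil-Petersson distance, since $\Theta=d/(4\tau^2)+O(\tau^{-5/2})$. In this case the Green's functions have no common lower bound. Such a bound would bound the Green's operators on $L^\infty$, and hence the first eigenvalues from below. But the first eigenvalue is $O(\operatorname{diam}^{-2})$ by \cite{cheng}, and $\operatorname{diam}^2\geq\tau/C$ by \cite[Theorem 1.1]{lt}.
\end{remark}

\begin{thebibliography}{KKMS73}

\bibitem[BGL14]{bgl} Bakry, Dominique; Gentil, Ivan; Ledoux, Michel: Analysis and Geometry of Markov Diffusion Operators. Springer, 2014.

\bibitem[BBGZ13]{bbgz} Berman, Robert; Boucksom, Sébastien; Guedj, Vincent; Zeriahi, Ahmed: A variational approach to complex Monge-Ampère equations. Publ.\ Math.\ IHES {\bf 117}, 179--245 (2013).

\bibitem[B-L26]{bl} Blum, Harold; Liu, Yuchen: Valuative independence for Calabi-Yau varieties. arXiv:2604.27890.

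\bibitem[B-J17]{bj} Boucksom, Sébastien; Jonsson, Mattias: Tropical and non-Archimedean limits of degenerating families of volume forms. J.\ Éc.\ polytech.\ Math.\ {\bf 4}, 87--139 (2017).

\bibitem[BCS17]{bcs} Braun, Matthias; Choi, Young-Jun; Schumacher, Georg: Kähler forms for families of Calabi-Yau manifolds. arXiv:1702.07886.

\bibitem[CGP19]{cgp} Cao, Junyan; Guenancia, Henri; P\u aun, Mihai: Variation of singular Kähler-Einstein metrics: Kodaira dimension zero. With an appendix by Valentino Tosatti. arXiv:1908.08087.

\bibitem[Ch75]{cheng} Cheng, Shiu-Yuen: Eigenvalue comparison theorems and its geometric applications. Math.\ Z.\ {\bf 143}, 289--297 (1975).

\bibitem[C-S18]{cs} Choi, Young-Jun; Schumacher, Georg: Extension of the curvature form of the relative canonical line bundle on families of Calabi-Yau manifolds and applications. arXiv:1804.00895.

\bibitem[De15]{dem} Demailly, Jean-Pierre: Extension of holomorphic functions defined on non reduced analytic subvarieties. arXiv:1510.05230.

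\bibitem[G-L10]{gl} Guan, Bo; Li, Qun: Complex Monge-Ampère equations and totally real submanifolds. Adv.\ Math.\ {\bf 225}, 1185--1223 (2010).

\bibitem[KKMS73]{kkms} Kempf, George; Knudsen, Finn; Mumford, David; Saint-Donat, Bernard: Toroidal Embeddings I. Lecture Notes in Math.\ {\bf 339}, Springer, 1973.

\bibitem[L-Y86]{ly} Li, Peter; Yau, Shing-Tung: On the parabolic kernel of the Schrödinger operator. Acta Math.\ {\bf 156}, 153--201 (1986).

\bibitem[Li24]{li24} Li, Yang: Uniform Skoda integrability and Calabi-Yau degeneration. Anal.\ PDE {\bf 17}, 2247--2256 (2024).

\bibitem[Li25]{li25} Li, Yang: Degeneration of Calabi-Yau metrics and canonical basis. arXiv:2505.11087.

\bibitem[Li26]{li26} Li, Yang: Valuative independence and metric SYZ conjecture. arXiv:2605.00516.

\bibitem[L-T24]{lt} Li, Yang; Tosatti, Valentino: Diameter bounds for degenerating Calabi-Yau metrics. J.\ Diff.\ Geom.\ {\bf 127} (2024), arXiv:2006.13068.

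\bibitem[R-Z11]{rz} Rong, Xiaochun; Zhang, Yuguang: Continuity of extremal transitions and flops for Calabi-Yau manifolds. J.\ Diff.\ Geom.\ {\bf 89}, 233--269 (2011).

\bibitem[R-Y97]{ry} Roytwarf, N.; Yomdin, Yosef: Bernstein classes. Ann.\ Inst.\ Fourier {\bf 47}, 825--858 (1997).

\bibitem[Yau78]{yau} Yau, Shing-Tung: On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I. Commun.\ Pure Appl.\ Math.\ {\bf 31}, 339--411 (1978).

\end{thebibliography}
\end{document}
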